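\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}

\title{The multi-species spin-glass on the Nishimori line\\ by fractional moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the variational formula of Alberici, Camilli, Contucci and Mingione for the pressure of the elliptic multi-species spin glass on the Nishimori line. We estimate the moments of order $\pm\theta$ of the partition function instead of its logarithm. Both bounds then follow from one Gaussian comparison, used with the exponents $\theta$ and $1-\theta$. No concentration estimate is needed, either for the order parameter or for the pressure.
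\end{abstract}

\textbf{keywords}: Multi-species spin glass, Nishimori line, fractional moments

\section{Introduction}
In this paper we return to the multi-species Sherrington-Kirkpatrick model on the Nishimori line, where each Gaussian coupling and field has its mean equal to its variance. For a positive semi-definite (elliptic) interaction matrix, Alberici, Camilli, Contucci and Mingione \cite{ACCM} showed that the limiting pressure is the supremum of an explicit function with one variable per species. They used the adaptive interpolation of Barbier and Macris \cite{BM}. That method perturbs the model, selects the interpolating path through a differential equation, and proves that the magnetization concentrates along the path.

Because of their role in inference, formulas of this kind have many proofs. The one-species model was solved by Korada and Macris \cite{KM} with Guerra's interpolation \cite{Guerra}, and later by message passing \cite{DAM}, the cavity method \cite{LM} and Hamilton-Jacobi equations \cite{Mourrat}. The lower bound on the pressure is short (see also \cite{OO}), and the work lies in the upper bound. The two simplest arguments known to us are the following. El Alaoui and Krzakala \cite{EAK}, who treat one species, split the partition function according to the overlap with the signal, which is here the magnetization. They apply Guerra's bound to each piece, and use Gaussian concentration of measure and a maximal inequality to put the pieces together; see \cite{Chen} for the same splitting in a model with ferromagnetic interaction. Camilli, Contucci and Mingione \cite[Appendix B]{CCM} combine the joint convexity of the pressure with the concentration of the order parameter at one endpoint of the interpolation, and do not need ellipticity.

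Our main result is a proof of the theorem of \cite{ACCM}, Theorem \ref{main} in Section \ref{sec4}, that has no concentration step. It is closest to \cite{EAK}, from which we keep the splitting, but we replace $\log y$ by $y^\theta$ with $0<\theta<1$. This power is concave, so Guerra's bound survives. It is also subadditive, so the bounds on the pieces can simply be added. Moreover, gauge symmetry turns the same bound with exponent $1-\theta$ into the lower bound on the pressure. Thus we never differentiate the pressure, and we use no identities or inequalities among correlation functions of the interacting system.

The ingredients are classical, and only their combination is claimed as new. Lemma \ref{gauge} is the known relation between Nishimori's gauge transformation and a shift by one of the number of replicas \cite{Nishimori,GHLB}. Proposition \ref{comparison} is Guerra's replica symmetric bound for real moments \cite{Talagrand,BGM}, an instance of Kahane's inequality \cite{Kahane}. Subadditivity of fractional powers, together with Gaussian shifts and comparisons, is standard in multiplicative chaos \cite{KP,Kahane}. We prove everything that we use.

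Section \ref{sec2} introduces the model and its gauge symmetry. Section \ref{sec3} compares it with a system of independent spins. Section \ref{sec4} proves the theorem and then locates the magnetization, and Section \ref{sec5} discusses the scope of the method. Appendix \ref{app}, which is not needed for the theorem, shows that the argument also covers the general priors of \cite{EAK}.

\section{Definitions and basic properties}\label{sec2}
Let $N$ sites be divided into $K$ species $\Lambda_1,\dots,\Lambda_K$ of sizes $N_r=\alpha_rN$, with fixed form factors $\alpha_r>0$. For $\sigma\in\Sigma_N:=\{-1,1\}^N$ set
\begin{align}\label{H}
 &H_N(\sigma):=-\sum_{r,s=1}^K\sum_{(i,j)\in\Lambda_r\times\Lambda_s}\tilde J^{rs}_{ij}\sigma_i\sigma_j-\sum_{r=1}^K\sum_{i\in\Lambda_r}\tilde h^r_i\sigma_i\,,\\
 &\tilde J^{rs}_{ij}\sim\mathcal N\Big(\frac{\mu_{rs}}{2N},\frac{\mu_{rs}}{2N}\Big)\,,\qquad \tilde h^r_i\sim\mathcal N(h_r,h_r)\,,
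\end{align}
where all the Gaussian variables are independent, $\mu_{rs}=\mu_{sr}\geq0$ and $h_r\geq0$. The partition function and the quenched pressure are
\begin{align}
 Z_N:=\sum_{\sigma\in\Sigma_N}e^{-H_N(\sigma)}\,,\qquad \bar p_N(\mu,h):=\frac1N\E\log Z_N\,.
\end{align}
We keep the notation of \cite{ACCM}. Bold letters are vectors of $\R^K$, $(\cdot,\cdot)$ is the scalar product, and
\begin{align}
 &m_r(\sigma):=\frac1{N_r}\sum_{i\in\Lambda_r}\sigma_i\,,\qquad q_r(\sigma,\tau):=\frac1{N_r}\sum_{i\in\Lambda_r}\sigma_i\tau_i\,,\\
 &\Delta:=(\alpha_r\mu_{rs}\alpha_s)_{r,s\leq K}\,,\qquad \hat\alpha:=\mathrm{diag}(\alpha_1,\dots,\alpha_K)\,.
\end{align}
The mean and the covariance of \eqref{H} are given by the same function,
\begin{align}
 \xi(\bq):=\frac12(\bq,\Delta\bq)+(\hat\alpha\bh,\bq)\,.
\end{align}
Indeed, with $X=(X_\sigma)_{\sigma\in\Sigma_N}$ a centered Gaussian vector,
\begin{align}\label{centered}
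 -H_N(\sigma)=X_\sigma+N\xi(\mm(\sigma))\,,\qquad \E X_\sigma X_\tau=N\xi(\bq(\sigma,\tau))\,.
\end{align}
For non-empty $S\subseteq\Sigma_N$ and $u\in\R^{\Sigma_N}$ we write $V_S(u):=\sum_{\sigma\in S}e^{u_\sigma}$ and $V:=V_{\Sigma_N}$.

\subsection{Gauge symmetry and moments}
Let $\sigma\tau:=(\sigma_i\tau_i)_i$. For fixed $\tau\in\Sigma_N$ the map $\sigma\mapsto\sigma\tau$ preserves overlaps, so
\begin{align}\label{sym}
 (X_{\sigma\tau})_{\sigma}\ \text{ has the same law as }\ (X_\sigma)_\sigma\,.
\end{align}
Consequently the mean of the Hamiltonian can be traded for one more replica.

\begin{lemma}[Gauge identity]\label{gauge}
For every $\theta\in\R$,
\begin{align}
 \E Z_N^{\theta}=2^{-N}e^{-N\xi(\one)/2}\,\E V(X)^{1+\theta}\,.
\end{align}
\end{lemma}
\begin{proof}
Tilting the law of $X$ by $e^{X_\tau}/\E e^{X_\tau}$ shifts each $X_\sigma$ by $\E X_\sigma X_\tau$. Hence
\begin{align*}
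 \E V(X)^{1+\theta}=\sum_\tau\E\big[e^{X_\tau}V(X)^\theta\big]
 =e^{N\xi(\one)/2}\sum_\tau\E\Big(\sum_\sigma e^{X_\sigma+N\xi(\bq(\sigma,\tau))}\Big)^\theta\,.
\end{align*}
Replace $\sigma$ by $\sigma\tau$ in the inner sum. By \eqref{sym} and $\bq(\sigma\tau,\tau)=\mm(\sigma)$, each of the $2^N$ expectations equals $\E Z_N^\theta$.
\end{proof}

\section{Interpolation and moment comparison}\label{sec3}
In this section we compare the model with the one obtained by linearizing $\xi$.

\begin{definition}[Free model]
For $\bx\in\R^K_{\geq0}$ let $\bQ:=\hat\alpha^{-1}\Delta\bx+\bh\in\R^K_{\geq0}$. The free model is \eqref{H} with $(\mu,\bh)$ replaced by $(0,\bQ)$. Its counterparts of $\xi$, $X$ and $Z_N$ are
\begin{align}
 &\ell_\bx(\bq):=(\Delta\bx+\hat\alpha\bh,\bq)\,,\qquad Y_\sigma:=\sum_{r=1}^K\sum_{i\in\Lambda_r}\sqrt{Q_r}\,z_i\sigma_i\,,\\
 \label{Zx}
 &Z_{N,\bx}:=\sum_\sigma e^{Y_\sigma+N\ell_\bx(\mm(\sigma))}=\prod_{r=1}^K\prod_{i\in\Lambda_r}2\cosh\big(z_i\sqrt{Q_r}+Q_r\big)\,,
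\end{align}
where the $z_i$ are i.i.d.\ standard Gaussians, independent of $X$.
\end{definition}

Set $c_\bx:=\frac12(\bx,\Delta\bx)$ and $d_\bx:=\frac12(\one-\bx,\Delta(\one-\bx))$. The two covariance functions differ by
\begin{align}\label{tangent}
 D(\bq):=\xi(\bq)-\ell_\bx(\bq)=\frac12(\bq-\bx,\Delta(\bq-\bx))-c_\bx\,.
\end{align}
In particular $D(\one)=d_\bx-c_\bx$ and $D(\bx)=-c_\bx$. If $\Delta$ is positive semi-definite, which we write $\Delta\geq0$, then $D\geq-c_\bx$ everywhere.

\begin{lemma}[Moments of the free model]\label{free}
Let
\begin{align}
 \psi(Q):=\E\log2\cosh\big(z\sqrt Q+Q\big)\,,\qquad z\sim\mathcal N(0,1)\,.
\end{align}
There is $C_\bx<\infty$ such that, for all $N$ and $|\theta|\leq1$,
\begin{align}
 \frac1N\log\E Z_{N,\bx}^\theta\leq\theta\sum_{r=1}^K\alpha_r\psi(Q_r)+C_\bx\theta^2\,.
\end{align}
On $[0,1]^K$, $C_\bx$ is bounded by a constant $C=C(\mu,h)$.
\end{lemma}
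\begin{proof}
Let $L_r:=\log2\cosh(z\sqrt{Q_r}+Q_r)$. From $\log y\leq y-1$ and $e^u\leq1+u+u^2e^{|u|}$ we get $\log\E e^{\theta L_r}\leq\theta\psi(Q_r)+\theta^2\,\E[L_r^2e^{L_r}]$. Since the factors in \eqref{Zx} are independent, we can take $C_\bx:=\max_r\E[L_r^2e^{L_r}]$. Finally $0<L_r\leq\log2+|z|\sqrt{Q_r}+Q_r$, and $Q_r\leq\max_s\mu_{rs}+h_r$ when $\bx\in[0,1]^K$.
\end{proof}

\begin{proposition}[Moment comparison]\label{comparison}
Let $\Delta\geq0$, $\bx\in\R^K_{\geq0}$ and $0<n<1$. For every non-empty $S\subseteq\Sigma_N$,
\begin{align}\label{comp}
 \E V_S(X)^n\leq e^{nN(d_\bx-nc_\bx)/2}\;\E V_S(Y)^n\,.
\end{align}
\end{proposition}
\begin{proof}
Put $U:=\sqrt t\,X+\sqrt{1-t}\,Y$ and $\varphi(t):=\E V_S(U)^n$ for $t\in[0,1]$. In terms of the probability vector $g_\sigma:=e^{U_\sigma}/V_S(U)$, $\sigma\in S$, the Hessian of $V_S^n$ at $U$ is $nV_S(U)^n[\delta_{\sigma\tau}g_\sigma-(1-n)g_\sigma g_\tau]$. The function $V_S^n$ and its derivatives grow at most exponentially, so Gaussian integration by parts gives, for $0<t<1$,
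\begin{align}\label{derivative}
 \varphi'(t)=\frac{nN}2\,\E\Big[V_S(U)^n\Big(D(\one)-(1-n)\sum_{\sigma,\tau\in S}g_\sigma g_\tau D(\bq(\sigma,\tau))\Big)\Big]\,.
\end{align}
As $D(\one)=d_\bx-c_\bx$ and $D\geq-c_\bx$, this yields $(\log\varphi)'\leq nN(d_\bx-nc_\bx)/2$. Integrate over $[0,1]$.
\end{proof}

\section{Solution of the model}\label{sec4}
We now obtain the main theorem of \cite{ACCM}, with a finite-size error bound, by applying \eqref{comp} twice.

\begin{theorem}[Thermodynamic limit]\label{main}
Let $\Delta\geq0$ and, for $\bx\in\R^K_{\geq0}$,
\begin{align}\label{pvar}
 \bar p(\mu,h;\bx):=\frac{(\one-\bx,\Delta(\one-\bx))}4-\frac{(\bx,\Delta\bx)}2+\sum_{r=1}^K\alpha_r\psi\big((\hat\alpha^{-1}\Delta\bx+\bh)_r\big)\,.
\end{align}
Then $\bar p_N(\mu,h)$ converges to $\bar p(\mu,h):=\sup_{\bx\in\R^K_{\geq0}}\bar p(\mu,h;\bx)$. More precisely,
\begin{align}\label{rate}
 0\leq\bar p_N(\mu,h)-\bar p(\mu,h)\leq(C+K)\sqrt{\frac{\log(N+1)}N}\,.
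\end{align}
The supremum is attained in $[0,1]^K$. The stationary condition for \eqref{pvar} is
\begin{align}\label{stationary}
 \bx-\E\tanh\Big(z\sqrt{\hat\alpha^{-1}\Delta\bx+\bh}+\hat\alpha^{-1}\Delta\bx+\bh\Big)\in\mathrm{Ker}\,\Delta\,,
\end{align}
with functions applied componentwise, and every maximizer satisfies it.
\end{theorem}

\begin{proof}
Fix $0<\theta<1$, and abbreviate \eqref{pvar} as $P(\bx)=d_\bx/2-c_\bx+\sum_r\alpha_r\psi(Q_r)$.

\paragraph{Lower Bound:} Let $\bx\in\R^K_{\geq0}$. Apply Lemma \ref{gauge} to both models, and then \eqref{comp} with $n=1-\theta$ and $S=\Sigma_N$:
\begin{align*}
 \frac{\E Z_N^{-\theta}}{\E Z_{N,\bx}^{-\theta}}
 =e^{-N(d_\bx-c_\bx)/2}\,\frac{\E V(X)^{1-\theta}}{\E V(Y)^{1-\theta}}
 \leq e^{-\theta N(d_\bx/2-c_\bx)-\theta^2Nc_\bx/2}\,.
\end{align*}
Since $c_\bx\geq0$, Jensen's inequality and Lemma \ref{free} give
\begin{align}\label{lower}
 e^{-\theta N\bar p_N}\leq\E Z_N^{-\theta}\leq e^{-\theta NP(\bx)+C_\bx N\theta^2}\,.
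\end{align}
Thus $\bar p_N\geq P(\bx)-C_\bx\theta$, and $\theta\to0$ yields $\bar p_N\geq P(\bx)$.

\paragraph{Upper Bound:} The magnetization takes at most $(N+1)^K$ values $\mm$. With $S(\mm):=\{\sigma:\mm(\sigma)=\mm\}$, \eqref{centered} gives
\begin{align*}
 Z_N=\sum_{\mm}Z_N(\mm)\,,\qquad Z_N(\mm):=e^{N\xi(\mm)}\,V_{S(\mm)}(X)\,.
\end{align*}
Fix $\mm$ and take $\bx=|\mm|:=(|m_r|)_r\in[0,1]^K$. Then $\xi(\mm)\leq\xi(\bx)=\ell_\bx(\bx)-c_\bx$, because $\xi$ has non-negative coefficients. Flipping the species with $m_r<0$ maps $S(\mm)$ onto $S(\bx)$, so $V_{S(\mm)}(X)$ has the law of $V_{S(\bx)}(X)$ by \eqref{sym}. Hence \eqref{comp} with $n=\theta$ and $S=S(\bx)$ gives
\begin{align}\label{piece}
 \E Z_N(\mm)^\theta\leq e^{\theta N(d_\bx/2-c_\bx)}\,\E\Big(e^{N\ell_\bx(\bx)}V_{S(\bx)}(Y)\Big)^\theta\leq e^{\theta NP(\bx)+CN\theta^2}\,.
\end{align}
The last step is Lemma \ref{free}, since $e^{N\ell_\bx(\bx)}V_{S(\bx)}(Y)$ is a part of the sum $Z_{N,\bx}$. By Jensen's inequality and $(a+b)^\theta\leq a^\theta+b^\theta$,
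\begin{align}\label{upper}
 e^{\theta N\bar p_N}\leq\E Z_N^\theta\leq\sum_\mm\E Z_N(\mm)^\theta\leq(N+1)^K\exp\Big(\theta N\max_{[0,1]^K}P+CN\theta^2\Big)\,.
\end{align}
Choosing $\theta=\sqrt{\log(N+1)/N}<1$ and recalling the lower bound, we obtain
\begin{align}\label{sandwich}
 \sup_{\R^K_{\geq0}}P\leq\bar p_N\leq\max_{[0,1]^K}P+(C+K)\sqrt{\frac{\log(N+1)}N}\,.
\end{align}
This proves \eqref{rate} and, as $N\to\infty$, that the supremum is attained in $[0,1]^K$.

\paragraph{Stationary Condition:} Let $Q>0$ and $\eta:=z\sqrt Q+Q$. The density of $\eta$ is $e^y$ times an even function of $y$, while $e^y(\tanh y-\tanh^2y)=\tanh y/\cosh y$ is odd. Therefore $\E\tanh\eta=\E\tanh^2\eta\geq0$, and integration by parts gives
\begin{align*}
 \psi'(Q)=\E\tanh\eta+\frac12\E(1-\tanh^2\eta)=\frac12(1+\E\tanh\eta)\,.
\end{align*}
By continuity this also holds at $Q=0$. Writing $\bT(\bx)\in\R^K_{\geq0}$ for the expectation in \eqref{stationary}, we find $\nabla P(\bx)=\frac12\Delta(\bT(\bx)-\bx)$, which vanishes if and only if \eqref{stationary} holds. Maximizers, including those on the boundary, are handled as in the last remark of \cite[Section 4]{ACCM}. The segment from a maximizer $\bx$ to $\bT(\bx)$ lies in $\R^K_{\geq0}$, so the derivative of $P$ along it, $\frac12(\bT(\bx)-\bx,\Delta(\bT(\bx)-\bx))$, is not positive. Since $\Delta\geq0$, \eqref{stationary} follows.
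\end{proof}

\begin{remark}
The second inequality in \eqref{upper} is what replaces concentration. It has no analogue for the logarithm: the numbers $\E\log Z_N(\mm)$ do not bound $\E\log Z_N$ from above unless the fluctuations of the pieces are controlled as well.
\end{remark}

\begin{remark}
The constant in \eqref{sandwich} does not depend on the form factors, and $P$ is jointly continuous in $\bx$ and $(\alpha_r)_r$. The limit is therefore the same if one only assumes $N_r/N\to\alpha_r>0$.
\end{remark}

The two moment bounds also locate the magnetization of the unperturbed model (compare \cite[Proposition 1]{Chen}). Let $\langle\cdot\rangle_N$ be the Gibbs average of \eqref{H}.

\begin{proposition}
Let $\Delta\geq0$ and let $A\subseteq[0,1]^K$ be a non-empty closed set that contains no maximizer of \eqref{pvar}. Then $\E\langle1_{\{|\mm(\sigma)|\in A\}}\rangle_N$ decays exponentially in $N$.
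\end{proposition}
\begin{proof}
Let $\gamma:=\bar p(\mu,h)-\max_AP>0$ and $Z_A:=\sum_{|\mm|\in A}Z_N(\mm)\leq Z_N$. Use the Cauchy-Schwarz inequality, \eqref{piece} summed over $|\mm|\in A$, and \eqref{lower} at a maximizer in $[0,1]^K$:
\begin{align*}
 \E\frac{Z_A}{Z_N}\leq\E\Big(\frac{Z_A}{Z_N}\Big)^{\theta/2}\leq\big(\E Z_A^\theta\;\E Z_N^{-\theta}\big)^{1/2}\leq(N+1)^{K/2}e^{-\theta N(\gamma/2-C\theta)}\,.
\end{align*}
It remains to fix $\theta\in(0,1)$ with $C\theta<\gamma/2$.
\end{proof}

\section{Perspectives and conclusions}\label{sec5}
At the level of fractional moments, the elliptic model on the Nishimori line is solved like the Curie-Weiss model. One tangent plane of $\xi$ gives the lower bound, and a sum over polynomially many tangent planes gives the upper bound.

The model is also the posterior of a spiked Wigner problem with Rademacher signal \cite[Section 5]{ACCM}, and the simplification does not depend on this choice of prior. For a general prior, the proof in \cite{EAK} needs a second concentration estimate, over the signal, and a further interpolation between priors to deal with negative overlaps. In Appendix \ref{app} the former is absent and the latter becomes H\"older's inequality.

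Ellipticity, on the other hand, is essential to the argument, since it provides the sign in \eqref{derivative}. We make no claim about non-elliptic interactions, for which we refer to \cite{DBM,CMX,CCM}.

\appendix
\numberwithin{equation}{section}
\section{Appendix: general priors}\label{app}
Give the spins of species $r$ a law $\pi_r$ on $[-1,1]$, and let $\pi$ be the product measure. Being polynomials in $\sigma$, the processes $X$ and $Y$ extend to $[-1,1]^N$ with the same formulas for their covariances. Set
\begin{align*}
 w_\sigma:=e^{X_\sigma-\E X_\sigma^2/2}\,,\quad w^\bx_\sigma:=e^{Y_\sigma-\E Y_\sigma^2/2}\,,\quad W:=\int w\,d\pi\,,\quad W_\bx:=\int w^\bx d\pi\,.
\end{align*}
Then $W$ is the likelihood ratio of the spiked model against pure noise. For $K=1$ and $h=0$, $F_N:=N^{-1}\E[W\log W]$ is the free entropy of \cite{EAK}, with the diagonal observations included. The variable $W_\bx$ is a product of independent factors of mean one, $N_r$ of which are distributed as $\omega_r:=\int e^{z\sqrt{Q_r}\,u-Q_ru^2/2}\,d\pi_r(u)$.

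\begin{proposition}
If $\Delta\geq0$, then $F_N\to\sup_{\R^K_{\geq0}}\Phi$, where
\begin{align*}
 \Phi(\bx):=\sum_{r=1}^K\alpha_r\E[\omega_r\log\omega_r]-\frac{c_\bx}2\,.
\end{align*}
\end{proposition}
\begin{proof}
Repeat the proof of Proposition \ref{comparison} with $\int e^{U_\sigma-\E U_\sigma^2/2}\,d\nu(\sigma)$ in place of $V_S(U)$, where $\nu$ is a finite non-zero measure on $[-1,1]^N$. The normalization cancels the term $D(\one)$ in \eqref{derivative}. Hence, for $n>0$, $n\neq1$,
\begin{align}\label{compA}
 \frac1{n(n-1)}\log\frac{\E(\int w\,d\nu)^n}{\E(\int w^\bx d\nu)^n}\geq-\frac{Nc_\bx}2\,.
\end{align}

\paragraph{Lower Bound:} Take $\nu=\pi$ and let $n\to1$. Since $\E W=\E W_\bx=1$, we get $F_N\geq\Phi(\bx)$.

\paragraph{Upper Bound:} Let $0<\theta<1$. Jensen's inequality for the law tilted by $W$, followed by the Gaussian shift, gives
\begin{align}\label{shiftA}
 e^{\theta NF_N}\leq\E W^{1+\theta}=\int\E\Big(\int w_\sigma\,e^{N\xi(\bq(\sigma,\tau))}d\pi(\sigma)\Big)^\theta d\pi(\tau)\,.
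\end{align}
Let $\bx$ run over $\{0,\frac1N,\dots,1\}^K$ and $\epsilon$ over $\{-1,1\}^K$, and let $\epsilon\tau$ be $\tau$ with species $r$ multiplied by $\epsilon_r$. By $\xi(\bq)\leq\xi(|\bq|)$ and \eqref{tangent} at a grid point nearest to $|\bq|$,
\begin{align*}
 e^{N\xi(\bq(\sigma,\tau))}\leq B\sum_{\bx,\epsilon}e^{N\ell_\bx(\bq(\sigma,\epsilon\tau))-Nc_\bx}\,,\qquad B:=e^{(\one,\Delta\one)/2}\,.
\end{align*}
Insert this in \eqref{shiftA}. Use subadditivity, then \eqref{compA} with $n=\theta$, and finally undo the shift:
\begin{align*}
 \E W^{1+\theta}&\leq B\sum_{\bx,\epsilon}e^{-\theta Nc_\bx/2}\int\E\Big(\int w^\bx_\sigma\,e^{N\ell_\bx(\bq(\sigma,\epsilon\tau))}d\pi(\sigma)\Big)^\theta d\pi(\tau)\\
 &=B\sum_{\bx,\epsilon}e^{-\theta Nc_\bx/2}\,\E\Big[W_\bx^\theta\int w^\bx_{\epsilon\tau}\,d\pi(\tau)\Big]\,.
\end{align*}
The last integral is $W_\bx$ with some $z_i$ replaced by $-z_i$, so it has the law of $W_\bx$. By H\"older's inequality the expectation is at most $\E W_\bx^{1+\theta}=\prod_r(\E\omega_r^{1+\theta})^{N_r}$. Since $|\log\omega_r|\leq|z|\sqrt{Q_r}+Q_r$, the estimate in Lemma \ref{free}, under the law tilted by $\omega_r$, gives $\log\E\omega_r^{1+\theta}\leq\theta\,\E[\omega_r\log\omega_r]+C'\theta^2$ uniformly in $\bx\in[0,1]^K$. Therefore
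\begin{align*}
 F_N\leq\max_{[0,1]^K}\Phi+C'\theta+\frac{\log B+K\log(2N+2)}{\theta N}\,.
\end{align*}
Let $N\to\infty$ and then $\theta\to0$.
\end{proof}

\end{document}
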